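# Ergodicity of inviscid scalar conservation laws with Lévy forcing and fluxes of arbitrary growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $du+\operatorname{div}A(u)\,dt=dL$ on $\mathbb T^d$, where $L$ is a function-valued Lévy process. For every genuinely nonlinear polynomial flux, of any degree and in any dimension, we prove that an invariant measure exists. No moment or non-degeneracy assumption is made on the noise. If the noise can stay small, as Wiener and symmetric Lévy noises can, the measure is unique and solutions synchronize uniformly in their initial data. If the noise has a non-degenerate Gaussian part, mixing is polynomial. This removes the sub-cubic and sub-quadratic restrictions of Debussche and Vovelle, and is new already for Wiener noise.

## 1. Introduction

Consider, on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$,

$$du+\operatorname{div}A(u)\,dt=dL_t ,\tag{1}$$

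with $A:\mathbb R\to\mathbb R^d$ locally Lipschitz. Biswas, Karlsen and Majee [BKM] developed the entropy theory of conservation laws driven by Lévy noise. We address the basic long-time question: can shocks alone dissipate what the noise injects, and produce a unique statistical equilibrium? As usual for this question, the forcing is additive with zero spatial mean, so that mass is conserved.

### Previous results

E, Khanin, Mazel and Sinai [EKMS] answered the question for the one-dimensional Burgers equation. Their variational approach relies on convexity; see [Bo, IKZ] for later work in the convex setting.

For non-convex fluxes in any dimension, the best result I know is that of Debussche and Vovelle [DV2]. They take Wiener noise $\sum g_k\beta_k$ with $\sum(g_k^2+|\nabla g_k|^2)$ bounded, and $A\in C^2$ satisfying, for some $b>0$,

$$\sup_{\alpha\in\mathbb R,\,|n|=1}\big|\{\xi\in\mathbb R:|\alpha+n\cdot A'(\xi)|<\varepsilon\}\big|\le C\varepsilon^b,\qquad |A''(\xi)|\le C(1+|\xi|).\tag{DV}$$

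They prove existence of an invariant measure, and uniqueness if $A''$ is bounded. For $d\ge2$ they show that the measure is carried by $L^p$ for $p<d/(d-1)$, and they leave higher integrability open. Chen and Pang [CP] extended this approach to degenerate parabolic equations.

For $d\ge2$, **no polynomial flux satisfies (DV)** (see §8). In particular, the multidimensional Burgers flux $(u^2/2,\dots,u^{d+1}/(d+1))$ is not covered.

Faster growth has been treated for different problems: with viscosity [MR, PS], with boundary conditions and monotone odd fluxes [DZZ], and with noise in the flux [GS]. I know of no general ergodic theorem for (1) with jumps, and of no mixing rate for (1) with a non-convex flux and nonzero noise.

### Results

Write $\|\cdot\|$ for the $L^1$ norm, and set

$$X_c=\Big\{u\in L^1:\int u=c\Big\},\qquad B=\Big\{g\in C(\mathbb T^d)\cap H^1:\int g=0\Big\},$$

with $\|g\|_B=\|g\|_\infty+\|\nabla g\|_2$. Throughout, $L$ is a càdlàg Lévy process in $B$. This includes the noise of [DV2]. We say that $L$ *has all moments* if $\mathbb E\|L_1\|_B^q<\infty$ for every $q$. The solution maps $\Phi_{s,t}$ and the Markov semigroup $P_t$ are constructed in §2.

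We use two optional conditions on the noise.

**(S)** $\mathbb P(\sup_{t\le1}\|L_t\|_B<\varsigma)>0$ for every $\varsigma>0$.

**(E)** $L=W+L'$ with $W,L'$ independent Lévy processes. Here $W$ is a Wiener process, and for some $r$ the Cameron–Martin norm of $W_1$ is at most $C\|f\|_{H^r}$ on mean-zero $f\in H^r$.

Condition (S) holds for centred Wiener processes and compound Poisson processes. By the Lévy–Itô decomposition it also holds for all symmetric Lévy processes, including symmetric stable ones. The noise may act on a single Fourier mode.

**Theorem A.** *Let $A$ be polynomial, with $1,\xi,A_1,\dots,A_d$ linearly independent. Let $L$ be any Lévy process in $B$, and let $c\in\mathbb R$.*

1. *There is an invariant probability measure $\mu_c$ on $X_c$. If $L$ has all moments, it can be chosen with $\int\|u\|_p^p\,d\mu_c<\infty$ for every $p<\infty$.*

2. *Under (S), $\mu_c$ is unique and*
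$$\sup_{u_0,v_0\in X_c}\mathbb E\min\big(1,\|\Phi_{0,t}u_0-\Phi_{0,t}v_0\|\big)\to0\qquad(t\to\infty).\tag{2}$$
*For two-sided $L$, $\Phi_{-t,0}u_0$ converges in probability to a limit of law $\mu_c$ that does not depend on $u_0\in X_c$ ("one force, one solution").*

3. *Under (E), $\mu_c$ is unique, and there are $C,\vartheta>0$ such that every 1-Lipschitz $\varphi:X_c\to[-1,1]$ satisfies*
$$\sup_{u_0\in X_c}\Big|P_t\varphi(u_0)-\int\varphi\,d\mu_c\Big|\le Ct^{-\vartheta}.$$

The first two statements hold for a much larger class of fluxes. Assume genuine nonlinearity:

**(G)** For no $n\neq0$ is $n\cdot A$ affine on a nonempty open interval.

A *window* is a nonempty bounded open interval $I\subset\mathbb R$. Define

$$w(I)=\min_{|n|=1,\ \Lambda\text{ affine}}\ \sup_I|n\cdot A-\Lambda|,\qquad M(I)=\sup_g\frac{\|g'\|_{L^\infty(I)}}{\|g\|_{L^\infty(I)}},\qquad \kappa(I)=\frac{M(I)}{w(I)},$$

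where $g$ ranges over the nonzero elements of $\operatorname{span}(1,\xi,A_1,\dots,A_d)$. Under (G), $\kappa(I)<\infty$ and $M(I)\ge2/|I|$. Our condition at infinity is:

**(N$_\gamma$)** For every $m_0$ there is $C$ such that, for all large $|R|$, the interval between $R$ and $2R$ contains $m_R\ge m_0$ disjoint windows, each with $\kappa(I)\le Cm_R|R|^{-1-\gamma}$.

**Theorem B.** *Assume (G), (N$_\gamma$), and one of the following:*

- *(a) $\gamma>1$, with $L$ arbitrary;*
- *(b) $L$ has all moments, and either $\gamma>0$, or $\gamma>-1$ and $\mathbb EL_1=0$.*

*Then statements 1 and 2 of Theorem A hold. In case (b), the convergence (2) is asserted for each pair $u_0,v_0$, without the supremum.*

We show in §6 that (DV) implies (G) and (N$_0$). So Theorem B contains the theorem of [DV2], and adds uniqueness and all $L^p$ moments under their existence hypotheses. It also covers exponential and trigonometric fluxes.

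For uniqueness alone, the exact condition is local.

**Theorem C.** *For any locally Lipschitz $A$ and any $c$, the following are equivalent.*

- *(P$_c$): for no $k\in\mathbb Z^d\setminus\{0\}$ is $k\cdot A$ affine on a neighbourhood of $c$.*
- *For every $L$ satisfying (S), there is at most one invariant probability measure on $X_c$.*

### Method

The main step is deterministic (Lemma 3). To each window of values of $u$ we attach a Lyapunov functional. It controls the spatial oscillation of $u$ across the window, up to an error $C_d|\{u\in I\}|$. The constant $C_d$ does not depend on the flux. Averaging over many disjoint windows therefore makes the error small, however fast $A$ grows.

The functional is in the spirit of one-dimensional interaction estimates [GP], the commutator method [JLT] and hypocoercivity [DMS]. The small-noise argument of §5 goes back to [EKMS, DV2], and §7 is an asymptotic coupling in the sense of [Ha].

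## 2. Solutions

Let $S_t$ be Kružkov's semigroup for the unforced equation [Kr]. It is strongly continuous and contracting in $L^1$. It conserves the mean, commutes with translations, and does not increase any $L^p$ norm.

Let $T_N$ be truncation to $[-N,N]$. For $\varepsilon<1/2$, let $\rho_\varepsilon$ be a standard even mollifier supported in $\{|z|\le\varepsilon\}$, and put

$$\omega_\varepsilon(u)=\int\rho_\varepsilon(z)\,\|u(\cdot+z)-u\|\,dz .$$

This seminorm satisfies $\|u-\rho_\varepsilon*u\|\le\omega_\varepsilon(u)\le2\|u\|$ and $\omega_\varepsilon(S_tu)\le\omega_\varepsilon(u)$.

We use two standard facts [PZ]. The jumps of $L$ above a fixed size form a compound Poisson process. Removing them leaves a Lévy process with all moments.

If $L$ has all moments, then for $h\le1$ and $q\ge2$,

$$\mathbb EL_h=h\,\mathbb EL_1,\qquad \mathbb E\|L_h\|_{H^1}^2\le Ch,\qquad \sup_x\mathbb E|L_h(x)|^q\le C_qh .\tag{3}$$

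The last bound holds because the cumulants of $L_h(x)$ are $h$ times those of $L_1(x)$.

Let $\beta$ be smooth, even and convex, with $\beta(r)=|r|$ for $|r|\ge\delta$ and $\beta''\le C/\delta$. Set

$$J(u,v)=\iint\rho_\varepsilon(x-y)\,\beta(u(x)-v(y))\,dx\,dy .$$

Then $\|u-v\|\le J(u,v)+\omega_\varepsilon(v)$ and $\omega_\varepsilon(v)\le J(v,v)\le\omega_\varepsilon(v)+\delta$.

**Lemma 1.** *Let $u,v\in L^\infty$, $g\in B$ and $N\ge\|v\|_\infty+\|g\|_\infty+\delta$. Let $a$ be the Lipschitz constant of $A$ on $[-2N,2N]$. Then*

$$J(S_tu+g,S_tv)\le J(u+g,v)+Cat\,\frac{\delta+\|g\|_{H^1}}{\varepsilon}.$$

*Proof.* By mollification we may take $g$ smooth. Write $u(t,x)$ and $v(t,y)$ for the two solutions, and let $Q(r,k)=\int_k^r\beta'(\xi-k)A'(\xi)\,d\xi$. For $|k|\le N-\delta$ we have $|\partial_kQ|\le a$.

Freeze the value of $v$ and put $k(x)=v-g(x)$. Testing the kinetic formulation [LPT] with $\beta'(\xi-k(x))$ gives

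$$\partial_t\beta(u-k)+\operatorname{div}_xQ(u,k)\le a|\nabla g| .$$

Replacing $u$ by $T_Nu$ changes $\beta(u-k)$ and $Q(u,k)$ by terms independent of $k$. Kružkov's doubling of variables therefore yields

$$\frac d{dt}J\le a\|\nabla g\|+\iint\nabla\rho_\varepsilon(x-y)\cdot\big[Q(T_Nu,v-g)-Q(v,T_Nu+g)\big]\,dx\,dy .$$

On $[-2N,2N]^2$, $Q$ is within $a\delta$ of $\operatorname{sgn}(r-k)(A(r)-A(k))$. This function is symmetric and $a$-Lipschitz in each variable. So the bracket has norm at most $2a(\delta+|g(x)|)$. ∎

We construct solutions by splitting, as in [HR]. Given a deterministic partition $\pi=(t_j)$, let $u^\pi$ evolve by $S$ between partition points and receive the kick $L_{t_j}-L_{t_{j-1}}$ at $t_j$. Write $L^\pi_t=L_{t_j}$ for $t\in[t_j,t_{j+1})$.

**Proposition 2.** *For every $u_0\in L^1$, $u^\pi(t)$ converges in $L^1$ in probability as the mesh $|\pi|$ tends to $0$, locally uniformly in $t$.*

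*Proof.* Fix $T$. First let $u_0$ be bounded and let $L$ have all moments.

*Globally Lipschitz flux.* Let $\pi'$ refine $\pi$, and put $g_t=L^{\pi'}_t-L^\pi_t$. Between points of $\pi'$ we apply Lemma 1 to $J(u^\pi+g,u^{\pi'})$.

At the end of a $\pi'$-interval of length $h$, both arguments receive the same kick, which is independent of their current values. By Taylor's formula and (3), this raises $\mathbb EJ$ by at most $Ch(\varepsilon+\varepsilon^2/\delta)$. With $\delta=\varepsilon^{3/2}$ we obtain, for $t\le T$,

$$\mathbb EJ\big(u^\pi(t)+g_t,u^{\pi'}(t)\big)\le\omega_\varepsilon(u_0)+C_T\big(\varepsilon^{1/2}+|\pi|^{1/2}/\varepsilon\big).$$

When the two partitions coincide, $g=0$ and the last term is absent. This bounds $\mathbb E\,\omega_\varepsilon(u^{\pi'}(t))$. Hence

$$\mathbb E\|u^\pi(t)-u^{\pi'}(t)\|\le2\omega_\varepsilon(u_0)+C_T\big(\varepsilon^{1/2}+|\pi|^{1/2}/\varepsilon\big),$$

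and the family is Cauchy.

*General flux.* Take $N\ge\|u_0\|_\infty$. Let $\tilde u$ be the scheme in which $T_N$ is applied after each kick, and let $\mathfrak m$ be the total $L^1$ norm removed up to time $T$. By contraction, $\|u^\pi-\tilde u\|\le\mathfrak m$.

We have $r^2-(T_Nr)^2\ge2N|r-T_Nr|$ and

$$\mathbb E\|v+L_h\|_2^2\le(1+Ch)\|v\|_2^2+Ch .\tag{4}$$

Thus $\mathbb E\mathfrak m\le C_T(1+\|u_0\|_2^2)/N$. The scheme $\tilde u$ is the same for $A$ and for the Lipschitz flux $A\circ T_N$. So the untruncated schemes for these two fluxes differ by $O(1/N)$ in mean, uniformly in $\pi$. Convergence follows.

Finally, contraction extends the result to $u_0\in L^1$. A general $L$ agrees on $[0,T]$, with probability as close to 1 as we wish, with a Lévy process having bounded jumps. ∎

The limits define random contractions $\Phi_{s,t}$ of $L^1$ that preserve each $X_c$. They depend only on the increments of $L$ on $[s,t]$, and $\Phi_{s,t}\Phi_{r,s}=\Phi_{r,t}$ almost surely. The process $u(t)=\Phi_{0,t}u_0$ is adapted and stochastically continuous, and we take a predictable version. The semigroup $P_t\varphi(u_0)=\mathbb E\varphi(u(t))$ preserves bounded Lipschitz functions.

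This is the usual entropy solution. Indeed, suppose that $A'$ grows polynomially, $u_0$ is bounded and $L$ has all moments. Then $u^\pi(t)$ is bounded in every $L^p(\Omega\times\mathbb T^d)$, so it converges in these spaces. Add the deterministic entropy inequality on $[t_j,t_{j+1})$ to Itô's formula for an entropy of $u^\pi(t_{j+1}-)+L_s-L_{t_j}$, sum over $j$, and pass to the limit. This gives the Itô–Lévy entropy inequalities of [BKM]. For Wiener noise these characterize the solution of [DV1, DV2].

## 3. The window functional

For a window $I$, fix a smooth nondecreasing $\theta_I$, equal to $0$ to the left of $I$ and to $1$ to the right, with $|\theta_I^{(j)}|\le C|I|^{-j}$ for $j=1,2$. For $0<s\le1$ put

$$[f]_s^2=\sum_{\zeta\in2\pi\mathbb Z^d}\frac{s^2|\zeta|^2}{1+s^2|\zeta|^2}\,|\hat f(\zeta)|^2 .$$

**Lemma 3.** *Assume (G). Let $I$ be a window with $0\notin I$, and let $0<s\le1$. There are a functional $F=F_{I,s}:L^\infty\to[0,\infty)$ and functions $F'(u)\in L^\infty$ with the following properties, where $C$ depends only on $d$.*

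*(i)*
$$F(S_tu)+\frac12\int_0^t[\theta_I(S_ru)]_s^2\,dr\le F(u)+C\int_0^t|\{S_ru\in I\}|\,dr .$$

*(ii) With $\chi=\mathbf 1_{\{|u|\ge\operatorname{dist}(0,I)\}}$,*
$$|F'(u)|\le Cs\,\kappa(I)|I|\,\chi,\qquad F(u)\le Cs\,\kappa(I)|I|\int|u|\chi .$$

*(iii) For $g\in L^\infty$,*
$$F(u+g)\le F(u)+\int F'(u)g+Cs\,\kappa(I)\int_0^1\!\!\int\mathbf 1_I(u+tg)\,g^2\,dx\,dt .$$

*Proof.* Write $\ell=|I|$, and drop $I$ from $w,M,\kappa,\theta$.

**Step 1: entropies adapted to the flux.** By (G), the components of $A$ span a $d$-dimensional subspace of the quotient of $C(\bar I)$ by the affine functions. Auerbach's lemma and the Hahn–Banach theorem give:

- functions $e_i=n_i\cdot A-\Lambda_i$, with $\Lambda_i$ affine and $\sup_I|e_i|=1$;
- signed measures $\nu_j$ on $\bar I$, of total variation 1, which annihilate affine functions and satisfy $\int e_i\,d\nu_j=\delta_{ij}$.

The $n_i$ form a basis of $\mathbb R^d$, and $|n_i|\le1/w$.

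Subtracting an affine map from $A$ only translates $S_tu$ in space, and our functional will be translation invariant. So we may assume that all $\Lambda_i=0$.

Next we smooth the measures. Let $r_0=1/(2dM)\le\ell/4$. For $\xi\in\bar I$, let $I_\xi\subset\bar I$ be the interval of length $r_0$ in which $\xi$ has the same relative position as in $\bar I$. Its midpoint is an affine function of $\xi$. Hence

$$\phi_j=\int r_0^{-1}\mathbf 1_{I_\xi}\,d\nu_j(\xi)$$

still annihilates affine functions. Moreover,

$$\|\phi_j\|_{L^1}\le1,\qquad\|\phi_j\|_\infty\le2dM,\qquad\Big|\int e_i\phi_j-\delta_{ij}\Big|\le Mr_0=\frac1{2d}.$$

Let $V$ be the matrix with columns $v_j=\int A\phi_j$, and let $\mathsf N$ be the matrix with rows $n_i$. Then $\mathsf NV$ is within $1/2$ of the identity in operator norm. From $V^{-1}=(\mathsf NV)^{-1}\mathsf N$ we get

$$|V^{-1}|_{\rm op}\le C/w,\qquad\sup_I|V^{-1}A|\le C .\tag{5}$$

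Define $\eta_j$ by $\eta_j''=-\phi_j$ and $\eta_j=0$ to the left of $I$. Since $\phi_j$ annihilates affine functions, $\eta_j$ and $\eta_j'$ vanish outside $I$. Also $|\eta_j'|\le1$ and $|\eta_j|\le\ell$.

The entropy fluxes of $\eta_j$ and $\theta$ are

$$q_j(\xi)=\eta_j'(\xi)A(\xi)+\int_{-\infty}^\xi\phi_jA,\qquad q_0(\xi)=\theta'(\xi)A(\xi)-\int_{-\infty}^\xi\theta''A .$$

They vanish to the left of $I$ and are constant to the right, where $q_j=v_j$. Let $\mathbf e_j$ be the standard basis. By (5),

$$V^{-1}q_j=\theta\,\mathbf e_j+\mathbf r_j,\qquad\ell\,V^{-1}q_0=\theta\,\mathbf b+\mathbf r_0,\tag{6}$$

where $\mathbf b$ is a constant vector, $|\mathbf b|\le C$, and $|\mathbf r_j|\le C\mathbf 1_I$ for $0\le j\le d$.

**Step 2: definition of $F$.** Put $D_j=v_j\cdot\nabla$, $\Delta_V=\sum_jD_j^2$ and $\varrho=s|V^{-1}|_{\rm op}$. By (5), $\varrho M\le Cs\kappa$. Define the antisymmetric operators

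$$K_j=D_j(\varrho^{-2}-\Delta_V)^{-1}=\int_0^\infty e^{-t/\varrho^2}D_je^{t\Delta_V}\,dt .$$

If $G_t$ is the heat kernel of $\mathbb R^d$, then $D_je^{t\Delta_V}f=\int f(\cdot-Vy)\,\partial_jG_t(y)\,dy$, and $\int|\partial_jG_t|=(\pi t)^{-1/2}$. Hence

$$\|K_j\|_{L^p\to L^p}\le\varrho\qquad(1\le p\le\infty).\tag{7}$$

Let $\Psi''=\mathbf 1_I$ and $\Psi(0)=\Psi'(0)=0$. For a large constant $C_1=C_1(d)$, set

$$F(u)=C_1\varrho M\int\Psi(u)+\mathcal I(u),\qquad\mathcal I(u)=\sum_{j=1}^d\langle\eta_j(u),K_j\theta(u)\rangle .$$

Since $0\notin I$, we have $|\eta_j|\le2dM\Psi$. So $|\mathcal I(u)|\le C\varrho M\int\Psi(u)$, which gives $F\ge0$ and the second bound in (ii).

The first variation is

$$F'(u)=C_1\varrho M\Psi'(u)+\sum_j\big(\eta_j'(u)K_j\theta(u)-\theta'(u)K_j\eta_j(u)\big).$$

The first bound in (ii) follows from (7) and $M\ell\ge2$.

The second derivative of $t\mapsto\mathcal I(u+tg)$ is, for almost every $t$,

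$$\sum_j\Big(\langle\eta_j''g^2,K_j\theta\rangle+2\langle\eta_j'g,K_j(\theta'g)\rangle+\langle\eta_j,K_j(\theta''g^2)\rangle\Big),$$

with all functions evaluated at $u+tg$. By (7) it is at most $C\varrho M\int\mathbf 1_I(u+tg)g^2$. This proves (iii).

**Step 3: dissipation.** Let $u(t)=S_tu$. For an entropy $\eta$ with flux $q$, write $\mu_\eta=-\partial_t\eta(u)-\operatorname{div}q(u)$.

If $|\eta''|\le a\mathbf 1_I$, then $a\Psi\pm\eta$ are convex, and so $|\mu_\eta|\le a\mu_\Psi$. Therefore

$$|\mu_{\eta_j}|\le CM\mu_\Psi,\qquad|\mu_\theta|\le C\ell^{-2}\mu_\Psi .$$

The mass of $\mu_\Psi$ on a time interval equals the decrease of $\int\Psi(u)$ on that interval.

To justify the next computation, compose each $K_j$ with a Fejér mean. This preserves (7), and multiplies all symbols below, including $\sigma$, by a common factor in $[0,1]$. Then $\mathcal I$ is a finite sum of products of continuous $BV$ functions of $t$, so the product rule applies. We remove the Fejér mean at the end and omit it from the notation.

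With $D=(D_1,\dots,D_d)$ we have $\operatorname{div}q=D\cdot V^{-1}q$, so

$$\frac{d\mathcal I}{dt}=\sum_j\Big(\langle V^{-1}q_j,DK_j\theta\rangle-\langle\eta_j,K_jD\cdot V^{-1}q_0\rangle\Big)+\sum_j\Big(\langle K_j\eta_j,\mu_\theta\rangle-\langle\mu_{\eta_j},K_j\theta\rangle\Big).$$

The second sum is bounded by $C\varrho M\int_{\mathbb T^d}\mu_\Psi$. For large $C_1$ it is absorbed by the decrease of the first term of $F$.

For the first sum, let $z=V^{\mathsf T}\zeta$ and

$$\sigma(\zeta)=\frac{|z|^2}{\varrho^{-2}+|z|^2},\qquad\mathcal E=\sum_\zeta\sigma(\zeta)\,|\widehat{\theta(u)}(\zeta)|^2 .$$

The symbol of $D_iK_j$ is $-z_iz_j/(\varrho^{-2}+|z|^2)$, whose modulus is at most $\sigma\le1$. Consequently,

$$\sum_j\langle\theta,D_jK_j\theta\rangle=-\mathcal E,\qquad\|D_iK_j\theta\|_2\le\mathcal E^{1/2},\qquad\|D_iK_j\|_{L^2\to L^2}\le1 .$$

Now insert (6). The functions $\mathbf r_j(u)$ and $\eta_j(u)/\ell$ have $L^2$ norm at most $C|\{u\in I\}|^{1/2}$. So the first sum is at most

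$$-\mathcal E+C\mathcal E^{1/2}|\{u\in I\}|^{1/2}+C|\{u\in I\}|\le-\tfrac12\mathcal E+C|\{u\in I\}| .$$

Finally $\varrho|z|\ge s|\zeta|$, so $\mathcal E\ge[\theta(u)]_s^2$. This proves (i). ∎

## 4. A priori estimates

From now on, constants may depend on $A$, $c$, $p$ and the law of $L$. They never depend on the initial datum in $X_c$.

### Moments

**Proposition 4.** *Assume (G), (N$_\gamma$) and (b), and let $p\ge1$. There are $C,R_*$ such that, for all $R_0\ge R_*$, $T>0$ and bounded $u_0\in X_c$,*

$$\mathbb E\int_0^T\|u\|_p^p\,dt\le CTR_0^p+C\int|u_0|\,H(|u_0|),\qquad H(r)=\sum_{R\in2^{\mathbb N},\ R_0\le R\le r}R^{p-\gamma}.$$

*Proof.* Below, $R$ ranges over the elements of $\pm2^{\mathbb N}$ with $|R|\ge R_0$, and $R_0\ge1+|c|$. For bounded $v\in X_c$ put

$$Y_R=|\{v/R\ge2\}|\cdot|\{v/R\le1\}|,\qquad\Sigma=\sum_R|R|^pY_R .$$

We claim that

$$\|v\|_p^p\le C_p(R_0^p+\Sigma),\tag{8}$$

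with $C_p$ depending only on $p$.

By symmetry, assume $|\{v\le0\}|\ge1/2$. Then $|\{v\ge2R\}|\le2Y_R$ for $R>0$, which bounds $\|v^+\|_p^p$ as required. For $R\ge2\|v^-\|$, Markov's inequality gives $|\{v\le-2R\}|\le2Y_{-R}$. Hence

$$\|v^-\|_p^p\le C_p(R_0^p+\|v^-\|^p+\Sigma).$$

Since $\|v^-\|\le\|v^+\|+|c|$, the claim follows.

Let $\mathcal W_R$ be the family of $m_R\ge m_0$ windows given by (N$_\gamma$), and define

$$F=\sum_R\frac{|R|^p}{m_R}\sum_{I\in\mathcal W_R}F_{I,1}.$$

On a bounded function only finitely many terms are nonzero.

For $I\in\mathcal W_R$, the quantity $[\theta_I(v)]_1^2$ is at least half the spatial variance of $\theta_I(v)$, and hence at least $Y_R/2$. Because the windows are disjoint, the error terms in Lemma 3(i) add up to at most $C_d\|v\|_p^p/m_0$.

Choose $m_0=m_0(d,p)$ large, and then $R_*$ so that the windows exist for $|R|\ge R_*$. By (8) there is $c_0>0$ such that

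$$F(S_hv)+2c_0\int_0^h\|S_tv\|_p^p\,dt\le F(v)+ChR_0^p .\tag{9}$$

Lemma 3(ii) gives $|F'(v)|\le CH(|v|)$ and $F(v)\le C\int|v|H(|v|)$. The total weight in the remainder of Lemma 3(iii) is

$$\sum_R\frac{|R|^p}{m_R}\sum_{I\in\mathcal W_R}\kappa(I)\mathbf 1_I(\xi)\le C(1+|\xi|)^{(p-1-\gamma)_+}.$$

Using (3), for $h\le1$,

$$\mathbb EF(v+L_h)-F(v)\le Ch\int\Big(H(|v|)\,|\mathbb EL_1|+(1+|v|)^{(p-1-\gamma)_+}\Big)\le h\big(c_0\|v\|_p^p+C\big).\tag{10}$$

The last step is where (b) is used: the integrand grows at most like a power strictly below $p$, uniformly in $R_0$.

Apply (9) and (10) alternately to the scheme with step $h=T/n$. The term $c_0h\|S_hv\|_p^p$ from a kick is absorbed, since it is at most $c_0\int_0^h\|S_tv\|_p^p\,dt$. Sum over the steps, use $F\ge0$, and let $n\to\infty$ by Fatou's lemma. ∎

### Compactness

Let $0<\delta\le1$ and $N\in\delta\mathbb N$, with $N\ge1$. Let $\kappa_{N,\delta}$ be the largest value of $\kappa$ on the windows $(i\delta,(i+1)\delta)\subset[-N,N]$, $i\in\mathbb Z$.

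**Proposition 5.** *Assume (G), and that $L$ has all moments. For $u_0\in L^1$ and $p\ge1$,*

$$\mathbb E\int_0^T\omega_\varepsilon(u)\,dt\le C\delta T+C\varepsilon N\kappa_{N,\delta}(\|u_0\|+T)+2N^{1-p}\,\mathbb E\int_0^T\|u\|_p^p\,dt .$$

*Proof.* All sums are over the windows just described. For real $a,b$,

$$|T_Na-T_Nb|\le2\delta+\delta\sum_I|\theta_I(a)-\theta_I(b)|^2 .$$

By Plancherel's identity, $\|f(\cdot+z)-f\|_2^2\le5[f]_\varepsilon^2$ for $|z|\le\varepsilon$. Hence

$$\omega_\varepsilon(T_Nv)\le2\delta+5\delta\sum_I[\theta_I(v)]_\varepsilon^2 .$$

Take $F=10\delta\sum_IF_{I,\varepsilon}$. Since $\sum_I|\{v\in I\}|\le1$, Lemma 3(i) gives

$$F(S_hv)+\int_0^h\omega_\varepsilon(T_NS_tv)\,dt\le F(v)+C\delta h .$$

Parts (ii) and (iii), together with (3), give

$$F(v)\le C\varepsilon N\kappa_{N,\delta}\|v\|,\qquad\mathbb EF(v+L_h)\le F(v)+Ch\,\varepsilon N\kappa_{N,\delta}.$$

Sum over the steps of the scheme and pass to the limit. Extend the resulting bound on $\omega_\varepsilon(T_Nu)$ to $L^1$ data by contraction. Finally, use $\omega_\varepsilon(u-T_Nu)\le2N^{1-p}\|u\|_p^p$. ∎

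### Bounds independent of the initial datum

**Proposition 6.** *Assume (G) and (N$_\gamma$) with $\gamma>1$, and let $L$ be arbitrary. Put $b=1/(\gamma-1)$ and $p=(1+\gamma)/2$. For all $u_0\in X_c$, $0<\tau\le1$, $t\ge\tau$, $T\ge1$ and $Y,\alpha>0$,*

$$\mathbb P(\|u(t)\|\ge Y)\le C\tau+C\tau^{-b}/Y,\tag{11}$$

$$\frac1T\int_0^T\mathbb P\big(\omega_\varepsilon(u(s))\ge\alpha\big)\,ds\le C\tau+\frac C\alpha\Big(\delta+\tau^{-1-b}\big(N^{1-p}+\varepsilon N\kappa_{N,\delta}\big)\Big).\tag{12}$$

*Proof.* First suppose that the jumps of $L$ are bounded, so that (b) holds. Let $y(t)=\mathbb E\|u(t)\|$. Since $p<\gamma$, we have $H\le CR_0^{p-\gamma}$. Proposition 4 then extends to $L^1$ data by Fatou's lemma, and the Markov property gives

$$\int_{t_0}^{t_0+T_0}y^p\,dt\le\mathbb E\int_{t_0}^{t_0+T_0}\|u\|_p^p\,dt\le C_2\big(T_0R_0^p+R_0^{p-\gamma}y(t_0)\big).\tag{13}$$

Let $C_3=2(2C_2)^{1/p}$. If $y(t_0)\ge C_3R_*$, choose

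$$R_0=y(t_0)/C_3,\qquad T_0=y(t_0)R_0^{-\gamma}=C_3^\gamma\,y(t_0)^{1-\gamma}.$$

Then (13) gives a time in $[t_0,t_0+T_0]$ at which $y\le y(t_0)/2$.

Iterate this and sum the geometric series of waiting times. For every $Z\ge C_3R_*$, we find that $y\le Z$ at some time not later than $CZ^{1-\gamma}$. By contraction and (4), $y(t)\le y(s)+\mathbb E\|\Phi_{s,t}0\|\le y(s)+C$ when $0\le t-s\le1$. Therefore

$$y(\tau)\le C\tau^{-b}\qquad(0<\tau\le1).\tag{14}$$

Now use (13) with $t_0=T_0=\tau$ and $R_0=R_*$, followed by Proposition 5 started at time $\tau$:

$$\mathbb E\int_\tau^{2\tau}\omega_\varepsilon(u)\,dt\le C\delta\tau+C\tau^{-b}\big(N^{1-p}+\varepsilon N\kappa_{N,\delta}\big).\tag{15}$$

For general $L$, an interval of length $2\tau$ contains no jump of norm greater than 1 with probability at least $1-C\tau$. On that event the solution coincides there with the solution that starts from the same state and is driven by the noise without these jumps. The bounds (14) and (15) do not depend on that state.

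Apply (14) and Markov's inequality on $[t-\tau,t]$ to get (11). Apply (15) and Markov's inequality on the intervals $[j\tau,(j+2)\tau]$, $j\ge0$, to get (12). The initial interval $[0,\tau]$ contributes at most $\tau$. ∎

## 5. Proofs of Theorems B and C

We use one deterministic result, due to Panov [Pa, Theorem 1.4] and, for $C^2$ fluxes, to Dafermos:

> Under (P$_c$), $\|S_tv-c\|\to0$ as $t\to\infty$ for every bounded $v\in X_c$.

The *averaged laws* of a solution are the measures $T^{-1}\int_0^T\operatorname{Law}(u(t))\,dt$ for $T\ge1$.

**Lemma 7.** *Assume (P$_c$) and (S). Let $u,v$ be solutions in $X_c$ driven by the same $L$, with $(u_0,v_0)$ independent of $L$. If their averaged laws are tight, then $\|u(t)-v(t)\|\to0$ in probability. The convergence is uniform over any family of pairs whose averaged laws are jointly tight.*

*Proof.* Let $f$ be bounded, and suppose that $\sup_{t\le\tau}\|L_t\|_B\le\varsigma\le1$. For the scheme started from $f$, the function $u^\pi-L^\pi$ has no jumps. Apply Lemma 1 on each step to $J(u^\pi-L^\pi,S_tf)$, with $\delta=\varsigma$. In the limit,

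$$\|\Phi_{0,\tau}f-S_\tau f\|\le2\omega_\varepsilon(f)+2\varsigma+C_f\,\tau\varsigma/\varepsilon .\tag{16}$$

Fix $\alpha,\alpha'>0$. Choose a compact $\mathcal C\subset X_c$ of mass at least $1-\alpha'$ for all the averaged laws. Take a finite $\alpha/3$-net for $\mathcal C$ made of bounded elements $f$ of $X_c$. By Panov's theorem, choose $\tau$ such that $\|S_\tau f-c\|\le\alpha/3$ on the net. Then choose $\varepsilon$, and finally $\varsigma$, so that (16) is at most $\alpha/3$ on the net.

By (S) and independence of increments, the event $\{\sup_{t\le\tau}\|L_t\|_B\le\varsigma\}$ has probability $p_0>0$. On this event, $\Phi_{0,\tau}$ maps $\mathcal C$ into the ball of radius $\alpha$ about $c$.

By contraction, $\psi(t)=\mathbb P(\|u(t)-v(t)\|>2\alpha)$ is nonincreasing. Using the same event on $[t,t+\tau]$ gives

$$\psi(t)-\psi(t+\tau)\ge p_0\big(\psi(t)-\mathbb P(u(t)\notin\mathcal C)-\mathbb P(v(t)\notin\mathcal C)\big).$$

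Integrating over $[0,T]$, we obtain $\psi(T)\le2\alpha'+\tau/(p_0T)$. ∎

**Proof of Theorem C.** Assume (P$_c$), and let $u_0,v_0$ have two invariant laws. The averaged laws do not depend on $T$, so they are tight. By Lemma 7 the two laws coincide.

Conversely, suppose $k\cdot A$ is affine with slope $a$ near $c$, and take $L=0$. For small $\epsilon$, the function $c+\epsilon\sin2\pi(k\cdot x-at)$ is a steady or time-periodic solution. Its orbit carries an invariant measure different from $\delta_c$. ∎

**Proof of Theorem B.** Convolution with $\rho_\varepsilon$ is compact on $L^1$. So a family of laws on $X_c$ is tight if, uniformly over the family,

- $\mathbb P(\|u\|\ge Y)\to0$ as $Y\to\infty$, and
- $\mathbb P(\omega_\varepsilon(u)\ge\alpha)\to0$ as $\varepsilon\to0$, for each $\alpha>0$.

In case (a), Proposition 6 shows that the averaged laws of all solutions in $X_c$ are jointly tight. In (12), choose $\tau$ and $\delta$ first, then $N$, then $\varepsilon$.

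In case (b), Propositions 4 and 5 with $p=2$ give tightness for each bounded $u_0$.

In both cases, a limit point $\mu_c$ as $T\to\infty$ of the averaged laws started from $c$ is invariant, by the Krylov–Bogoliubov argument. If $L$ has all moments then (b) holds, and Proposition 4 and lower semicontinuity give $\int\|u\|_p^p\,d\mu_c<\infty$ for all $p$.

Now assume (S). Since (G) implies (P$_c$), Theorem C gives uniqueness. Lemma 7 gives (2) in case (a). In case (b) it gives convergence for bounded data, and hence for all data by contraction. In particular, $P_t\varphi(u_0)\to\int\varphi\,d\mu_c$ for every bounded Lipschitz $\varphi$.

For the last assertion, let $\psi_t(v)=\mathbb E\min(1,\|\Phi_{0,t}v-\Phi_{0,t}u_0\|)$. This function is 1-Lipschitz and tends to $0$ pointwise. As $s\to\infty$,

$$\mathbb E\min\big(1,\|\Phi_{-t-s,0}u_0-\Phi_{-t,0}u_0\|\big)=P_s\psi_t(u_0)\to\int\psi_t\,d\mu_c ,$$

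and the right side tends to $0$ as $t\to\infty$. So $\Phi_{-t,0}u_0$ is Cauchy in probability. Its limit has law $\mu_c$, and does not depend on $u_0$ because $\psi_t\to0$. ∎

## 6. Fluxes satisfying the hypotheses

In each example (G) is immediate. Constants may depend on $m_0$.

**Polynomial fluxes satisfy (N$_2$).** Let $A=\sum_{j\le D}a_j\xi^j$ be as in Theorem A, so that $a_2,\dots,a_D$ span $\mathbb R^d$. Cut the interval between $R$ and $2R$ into $m_0$ equal windows. Markov's inequality for polynomials gives $M(I)\le2D^2/|I|\le C/|R|$. Rescaling by $R$ and using equivalence of norms gives

$$w(I)\ge C^{-1}\min_{|n|=1}\max_{j\ge2}|R|^j|n\cdot a_j|\ge C^{-1}R^2 .$$

Thus $\kappa(I)\le C|R|^{-3}$. Theorem B(a) now proves **parts 1 and 2 of Theorem A**.

We record one more bound. If $I\subset[-N,N]$ has length $\delta$ and $\deg g\le D$, then $\sup_{[-1,1]}|g|\le C(N/\delta)^D\sup_I|g|$. Hence

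$$\kappa_{N,\delta}\le C\delta^{-1}(N/\delta)^D .\tag{17}$$

**Condition (DV) implies (N$_0$).** Use the same windows, and let $g=n\cdot A-\Lambda$ with $|n|=1$. By covering, the first part of (DV) gives $|\{|g'|\le Z\}|\le C(1+Z)$. So $\sup_I|g'|\ge|R|/C$ for large $|R|$.

Since $|g''|\le C|R|$ on $I$, the function $|g'|$ stays above half its supremum on a subinterval of length $1/C$. Therefore $\sup_I|g|\ge C^{-1}\sup_I|g'|$. It follows that $M(I)\le C$ and $w(I)\ge|R|/C$.

**Exponential and trigonometric fluxes.** Let $A_j=\cosh(j\xi)$ or $A_j=\sin(j\xi)$, and use $\lfloor|R|\rfloor$ windows of unit length. All translates of the functions $g$ lie in a fixed finite-dimensional space of analytic functions. Equivalence of norms gives $M\le C$, and $w\ge e^{|R|}/C$ or $w\ge1/C$ respectively. So the first flux satisfies every (N$_\gamma$), and the second satisfies (N$_0$).

## 7. Polynomial mixing

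We prove part 3 of Theorem A. Let $D=\deg A$, and let $\alpha$ be the reciprocal of a large integer. In Proposition 6 we have $\gamma=2$, $b=1$ and $p=3/2$. Take

$$\tau=\alpha,\qquad\delta=\alpha^2,\qquad N=\alpha^{-8},\qquad\varepsilon=\alpha^{14+10D}.$$

By (17), for all $u_0\in X_c$ and $T\ge1$,

$$\mathbb P\big(\|u(1)\|\ge\tfrac12\alpha^{-2}\big)\le C\alpha,\qquad\frac1T\int_0^T\mathbb P\big(\omega_\varepsilon(u(t))\ge\alpha\big)\,dt\le C\alpha .\tag{18}$$

The idea is to steer one solution towards another very slowly. Contraction preserves each gain, and a slow control has a small Cameron–Martin cost.

**The coupling.** Suppose first that $\|u_0-v_0\|\le\alpha^{-2}$. Let

$$T\ge\alpha^{-7}\varepsilon^{-2r-d},\qquad\lambda=\frac{12\log(1/\alpha)}T,\qquad h=\frac Tn,$$

with $n$ large. With $\Delta_j=L_{(j+1)h}-L_{jh}$, define

$$u_{j+1}=S_hu_j+\Delta_j,\qquad v_{j+1}=S_hv_j+\Delta_j+hf_j .$$

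To specify $f_j$, put $z_j=S_hu_j-S_hv_j$ and call step $j$ *active* if $\omega_\varepsilon(z_j)\le\|z_j\|/2$. Set $f_j=\lambda\,\rho_\varepsilon*z_j$ at active steps, and $f_j=0$ otherwise. Each $f_j$ has mean zero.

At an active step,

$$\|u_{j+1}-v_{j+1}\|=\|(1-h\lambda)z_j+h\lambda(z_j-\rho_\varepsilon*z_j)\|\le(1-h\lambda/2)\|z_j\| .\tag{19}$$

At every step, $\|u_{j+1}-v_{j+1}\|\le\|z_j\|\le\|u_j-v_j\|$. In particular,

$$\|f_j\|_{H^r}\le C\lambda\,\varepsilon^{-r-d/2}\alpha^{-2}.$$

**Cost of the control.** The shift $hf_j$ is a function of the earlier increments. Inductively, it is also a function of the earlier shifted increments. By (E) and the Cameron–Martin formula, the conditional law of $\Delta_j+hf_j$ has relative entropy at most $Ch\|f_j\|_{H^r}^2$ with respect to the law of $\Delta_j$. Here we use that adding the independent increment of $L'$ cannot increase relative entropy.

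By the chain rule, the total relative entropy is at most

$$CT\lambda^2\varepsilon^{-2r-d}\alpha^{-4}\le C\alpha^2 .$$

By Pinsker's inequality, the law of $(v_j)_{j\le n}$ is within $C\alpha$, in total variation, of the law of the uncontrolled scheme started from $v_0$.

**Success of the control.** Call a sequence $(u_j)$ *rough* if $\omega_\varepsilon(S_hu_j)\ge\alpha$ for more than $n/4$ indices $j<n$. Since $\omega_\varepsilon$ does not increase between kicks, an uncontrolled scheme is rough with probability at most

$$\frac4T\int_0^T\mathbb P\big(\omega_\varepsilon(u^\pi(t))\ge\alpha\big)\,dt .$$

By Proposition 2 and (18), the upper limit of this quantity as $n\to\infty$ is at most $C\alpha$. The total variation bound gives the same conclusion for $(v_j)$.

Suppose that $\|u_n-v_n\|>4\alpha$. Then $\|z_j\|>4\alpha$ for all $j<n$. More than half the steps are inactive, since otherwise (19) would give

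$$\|u_n-v_n\|\le\alpha^{-2}e^{-\lambda T/4}=\alpha .$$

At each inactive step, $\omega_\varepsilon(S_hu_j)+\omega_\varepsilon(S_hv_j)>2\alpha$. So one of the two sequences is rough. Hence

$$\limsup_{n\to\infty}\mathbb P(\|u_n-v_n\|>4\alpha)\le C\alpha .$$

Letting $n\to\infty$, we obtain $|P_T\varphi(u_0)-P_T\varphi(v_0)|\le C\alpha$.

**Conclusion.** For arbitrary data in $X_c$, first run both solutions for time 1 and use (18). This gives

$$\sup_{u_0,v_0\in X_c}|P_{T+1}\varphi(u_0)-P_{T+1}\varphi(v_0)|\le C\alpha .$$

Integrate in $v_0$ against any invariant measure. This proves uniqueness and the rate, with

$$\vartheta=\frac1{7+(2r+d)(14+10D)} .\qquad∎$$

## 8. Sharpness and scope

**No polynomial flux satisfies (DV) when $d\ge2$.** Such a flux has $\deg A'\le2$, and $1,A_1',\dots,A_d'$ must be linearly independent. So $d=2$, and these functions span all polynomials of degree at most two. For each large $R$, some $\alpha+n\cdot A'$ with $|n|=1$ then equals $\lambda(\xi-R)^2$ with $|\lambda|\le C/R$. The set where its modulus is below $\varepsilon$ has measure at least $\sqrt{\varepsilon R/C}$, which is unbounded in $R$.

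**The independence assumption cannot be dropped.** Suppose that $k\cdot A$ is affine on $\mathbb R$, with slope $a$, for some $k\in\mathbb Z^d\setminus\{0\}$. Take $L_t=\beta_t\cos(2\pi k\cdot x)$, with $\beta$ a Brownian motion. The solution started from $c$ is

$$c+\int_0^t\cos2\pi\big(k\cdot x-a(t-s)\big)\,d\beta_s .$$

Its $L^1$ norm tends to infinity in probability. By contraction so does the norm of every solution, and no invariant measure exists.

Thus, for polynomial fluxes with rational coefficients, and for all polynomial fluxes when $d=1$, the hypothesis of Theorem A is necessary and sufficient for an invariant measure to exist for every $L$.

**Uniqueness needs a condition on the noise.** Take $d=1$, $A=u^2/2$ and the pure drift $L_t=t\pi\sin4\pi x$. Both $\sin2\pi x$ and $-\sin2\pi x$ are steady solutions in $X_0$.

**What is not proved.** The exponent $\vartheta$ is not claimed to be optimal. Under (S) alone we obtain no explicit rate. For polynomial fluxes that are affine only in irrational directions, Theorem C gives uniqueness under (S), but existence is not settled here.
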